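\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Rees}{\mathcal R}
\newcommand{\JJ}{\mathfrak J}
\newcommand{\MM}{\mathfrak M}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title{The canonical class of a Rees algebra by Cramer's rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Bruns and Restuccia for the
canonical class of a Rees algebra, and of their Gorenstein criterion.
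It rests on Cramer's rule for the Jacobian matrix of the defining
equations. The proof works over every regular domain and needs no
ground field.
\end{abstract}

\maketitle

Let $I$ be an ideal of height at least $2$ in a regular domain $R$,
and suppose that its Rees algebra $\Rees=R[IT]$ is normal and
Cohen--Macaulay. Let $P_1,\dots,P_t$ be the minimal primes of
$I\Rees$, and put $\pp_i=P_i\cap R$. Extending work of Herzog and
Vasconcelos \cite{HV}, Bruns and Restuccia \cite[Theorem 2.3]{BR}
proved that
$$
[\omega_\Rees]=[I\Rees]+\sum_{i=1}^t(1-\htt\pp_i)[P_i],
$$
provided $R$ is essentially of finite type over a field and the
valuation of each $P_i$ restricts to the $\pp_i$-adic valuation of
$R$. They also determined when such an algebra is Gorenstein.

We obtain both results from two computations with the Jacobian ideal
$\JJ$ of $\Rees$ over $R$. The Jacobian matrix of the equations of
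$\Rees$ annihilates the vector of generators of $\Rees_+=IT\Rees$, and
Cramer's rule turns this into an isomorphism
$\omega_\Rees\cong\Rees_+:\JJ$. This accounts for the term $[I\Rees]$.
The ring $\Rees_{P_i}$ is defined by the equations $x_1Z_j-x_j$, where
the $x_j$ are regular parameters of $R_{\pp_i}$. Hence $\JJ$ has order
$\htt\pp_i-1$ at $P_i$, and this accounts for the sum.

The proof in \cite{BR} uses the structure of the class group and the
Picard group of $\Rees$, and a theorem on canonical modules of
subintersections that depends on regular differential forms and
admissible subfields. It thereby reduces to the powers of a maximal
ideal, which are handled by \cite{HV} and the theorem of Goto and
Watanabe on Veronese subrings. We know of no other proof in print, but
one can be assembled from known results on the blow-up $X=\Proj\Rees$.
By Grothendieck duality and the Sancho de Salas sequence, the
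components of $\omega_\Rees$ are the modules $H^0(X,\omega_X(k))$,
$k>0$ (see Hyry and Smith \cite[\S2.6]{HS}), and $\omega_X$ is the
inverse of the Jacobian ideal of $X$ over $R$ (see Lipman and Sathaye
\cite{LS} and Lipman \cite{Li}). Kurano \cite{Ku} treats the related
case of multi-section rings by equivariant duality. None of these
results is used below. We need only textbook properties of Koszul
complexes, Fitting ideals and canonical modules.

The ingredients of our argument are classical. The transformation rule
for Koszul classes in Section 2 underlies the adjunction formula
\cite[III.7.11]{Ha} and the conormal description of the canonical
class in \cite{HV}. We take from \cite{LS} the idea of combining it
with a Jacobian determinant in order to embed the canonical module in
the quotient field. The number $\htt\pp_i-1$ is the familiar
discrepancy of the blow-up of a regular local ring (compare the proof
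of \cite[Lemma 1.2]{HuS}). The simplification has two sources. Euler's
relation lets us work on $\Rees$ itself instead of $X$, and the
inclusions \eqref{Sandwich} make a theory of subintersections
unnecessary.

\section{Valuations and the Jacobian ideal of a Rees algebra}

Throughout, $R$ is a regular Noetherian domain with quotient field
$F$, and $I$ is a proper ideal whose Rees algebra $\Rees=R[IT]$ is
normal. As in \cite{BR}, we always assume $\htt I\ge2$. Colon ideals
are formed in the quotient field $L=F(T)$ of $\Rees$. A prime $P$ of
height $1$ in $\Rees$ has a normalized valuation $v_P$. A divisorial
fractional ideal $W$ is the intersection of its localizations at these
primes, and its class is $[W]=\sum_P v_P(W)[P]$. For a prime $\pp$ of
$R$, the $\pp$-adic valuation is
$v_\pp(x)=\sup\{n:x\in\pp^nR_\pp\}$, $x\in R$.

The prime ideal $\Rees_+=IT\Rees$ meets $R$ in $0$ and extends to
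$TF[T]$, so it has height $1$. Consequently $I\Rees=T^{-1}\Rees_+$ is
divisorial. We write
$$
I\Rees=\bigcap_{i=1}^tP_i^{(d_i)},\qquad v_i=v_{P_i},\qquad
\pp_i=P_i\cap R,
$$
where $P_1,\dots,P_t$ are the height $1$ primes containing $I$. Then
$v_i(I)=d_i$. Since $P_i\ne\Rees_+$, we have $v_i(IT)=0$, that is,
\begin{equation}\label{ValT}
v_i(T)=-d_i.
\end{equation}
For $0\ne a\in I$ one has $\Rees[a^{-1}]=R[a^{-1}][T]$, and no height
$1$ prime of $R[T]$ contains $I$. Therefore
\begin{equation}\label{Others}
\{\Rees_P:\htt P=1,\ P\ne P_1,\dots,P_t\}=\{R[T]_Q:\htt Q=1\}.
\end{equation}

The \emph{Jacobian ideal} of $\Rees$ is the Fitting ideal
$\JJ=\Fitt_1(\Omega_{\Rees/R})$ of the module of K\"ahler
differentials. It is graded because $\Omega_{\Rees/R}$ is.
Differentials and Fitting ideals commute with localization and do not
depend on a presentation \cite[Ch.~16 and \S20.2]{Ei}. So $\JJ$ can be
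computed by the following rule.

\begin{itemize}
\item[(J)] If $\Rees_P\cong C/(g_1,\dots,g_{n-1})$ as an $R$-algebra,
where $C$ is a localization of a polynomial ring $R[Z_1,\dots,Z_n]$,
then $\JJ_P$ is generated by the $(n-1)$-minors of the matrix
$(\partial g_i/\partial Z_j)$.
\end{itemize}

\begin{lemma}\label{Order}
\emph{(a)} If $P\ne P_1,\dots,P_t$ has height $1$, then $v_P(\JJ)=0$.

\emph{(b)} If $v_i|R=v_{\pp_i}$, then $v_i(\JJ)=\htt\pp_i-1$.
\end{lemma}

\begin{proof}
Part (a) follows from \eqref{Others} and (J) with $n=1$.

For (b) we drop the index $i$ and replace $R$ by $R_\pp$. Let
$x_1,\dots,x_h$ be a regular system of parameters of $R$. The
hypothesis gives $v(x_j)=1$ and $I\subset\pp^d$. Put
$$
B=R[x_1^dT,\ x_2/x_1,\dots,x_h/x_1].
$$
The listed generators have value $0$ by \eqref{ValT}, and
$IT\subset\pp^dT\subset B$. Thus
\begin{equation}\label{Sandwich}
\Rees\subset B\subset\Rees_P,
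\end{equation}
and so $\Rees_P$ is a localization of $B$.

Map $Z_1,\dots,Z_h$ to the listed generators, and let $C$ be the
localization of $R[Z_1,\dots,Z_h]$ at the preimage of $P\Rees_P$. The
kernel of the surjection $C\to\Rees_P$ is generated by the elements
$$
g_j=x_1Z_j-x_j,\qquad j=2,\dots,h.
$$
This is clear after inversion of $x_1$. Moreover, $x_1$ is a
non-zerodivisor modulo the $g_j$: since $g_j\equiv-x_j$ modulo $x_1$,
the sequence $x_1,g_2,\dots,g_h$ is regular in the local ring $C$, and
hence regular in any order.

The Jacobian matrix of the $g_j$ consists of a zero column and $x_1$
times the identity matrix of size $h-1$. By (J),
$\JJ_P=x_1^{h-1}\Rees_P$.
\end{proof}

\section{The canonical class}

From now on $\Rees$ is also Cohen--Macaulay. A \emph{canonical module}
of $\Rees$ is a finitely generated module whose localizations are
canonical modules of the local rings of $\Rees$. The ring is
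Gorenstein if and only if such a module is locally free
\cite[\S3.3]{BH}.

Let $a_1,\dots,a_m$ be nonzero generators of $I$, and write
$$
\Rees=A/J,\qquad A=R[Y_1,\dots,Y_m],\qquad Y_j\mapsto y_j=a_jT.
$$
Over $F$, the prime ideal $J$ is generated by the linear forms
$a_1Y_j-a_jY_1$, $j\ge2$, so it has height $c=m-1$. Since $A$ is
regular,
$$
\omega_\Rees=\Ext^c_A(\Rees,A)
$$
is a canonical module \cite[3.3.7]{BH}. It is reflexive, being a
maximal Cohen--Macaulay module over a normal domain \cite[1.4.1]{BH}.
The fractional ideal $\Rees_+:\JJ$ is graded and divisorial, as it is
the intersection of the $u^{-1}\Rees_+$ for the nonzero homogeneous
$u\in\JJ$.

\begin{proposition}\label{Colon}
One has $\omega_\Rees\cong\Rees_+:\JJ$.
\end{proposition}

\begin{proof}
To each regular system of parameters $g=(g_1,\dots,g_c)$ of $A_J$ we
attach a vector $\varepsilon(g)$ and a scalar $\delta(g)$.

The Koszul complex of $g$ resolves $L=A_J/JA_J$. The linear form on
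its last term that sends the standard generator to $1$ represents a
basis $\varepsilon(g)$ of the $L$-vector space
$\Ext^c_{A_J}(L,A_J)=\omega_\Rees\otimes_\Rees L$.

Next consider the $(m-1)\times m$ matrix $(\partial g_i/\partial Y_j)$,
with entries taken in $L$. Differentiating $g_i(a_1T,\dots,a_mT)=0$
with respect to $T$ gives Euler's relation: the matrix annihilates the
column $(y_1,\dots,y_m)$. By Cramer's rule, its signed maximal minors
are therefore
\begin{equation}\label{Cramer}
\delta(g)y_1,\ \dots,\ \delta(g)y_m
\end{equation}
for a unique $\delta(g)\in L$.

Let $g'=Mg$ be another such system, with $M$ a square matrix over
$A_J$. Then
$$
\varepsilon(g)=\det(M)\,\varepsilon(g'),\qquad
\delta(g')=\det(M)\,\delta(g).
$$
The first equation holds because $M$ induces a comparison map from the
Koszul complex of $g'$ to that of $g$, which is $\det(M)$ in degree
$c$. The second follows from the product rule, since the $g_i$ vanish
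in $L$. Hence
$$
e=\delta(g)\,\varepsilon(g)
$$
does not depend on $g$. It is nonzero, since $a_1^c$ is a maximal
minor for the system $a_1Y_j-a_jY_1$, $j\ge2$.

Now let $P$ be a height $1$ prime of $\Rees$, with preimage $Q$ in
$A$. Both $A_Q$ and $\Rees_P$ are regular, so we can choose for $g$ a
regular sequence generating $JA_Q$. Its Koszul complex over $A_Q$
resolves $\Rees_P$, and thus $\varepsilon(g)$ generates
$(\omega_\Rees)_P$. On the other hand, $\JJ_P=\delta(g)(\Rees_+)_P$ by
(J) and \eqref{Cramer}. It follows that
$$
(\omega_\Rees)_P=\delta(g)^{-1}\Rees_P\,e=(\Rees_+:\JJ)_P\,e .
$$
Intersecting over all $P$ we obtain $\omega_\Rees=(\Rees_+:\JJ)\,e$.
\end{proof}

Together the two computations give \cite[Theorem 2.3]{BR}, without the
hypothesis that $R$ be essentially of finite type over a field.

\begin{theorem}\label{Main}
Let $R$ be a regular domain and $I$ an ideal of height at least $2$
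whose Rees algebra $\Rees$ is normal and Cohen--Macaulay. With the
notation above, assume that $v_i|R=v_{\pp_i}$ for $i=1,\dots,t$. Then
every divisorial ideal of class
$$
\sum_{i=1}^t(d_i+1-\htt\pp_i)[P_i]
=[I\Rees]+\sum_{i=1}^t(1-\htt\pp_i)[P_i]
$$
is a canonical module of $\Rees$. The ring $\Rees$ is Gorenstein if
and only if $d_i=\htt\pp_i-1$ for all $i$.
\end{theorem}

\begin{proof}
By Proposition \ref{Colon}, the graded divisorial ideal
$$
W=I\Rees:\JJ=T^{-1}(\Rees_+:\JJ)
$$
is a canonical module. By Lemma \ref{Order}, it has value
$d_i+1-\htt\pp_i$ at $P_i$ and value $0$ at every other height $1$
prime. This proves the formula. If all the values vanish, then
$W=\Rees$, and $\Rees$ is Gorenstein.

Conversely, let $\Rees$ be Gorenstein, so that $W$ is locally
principal. Fix $i$ and replace $R$ by $R_{\pp_i}$. Then
$\MM=\pp_i\oplus\Rees_+$ contains every proper graded ideal. One of
the homogeneous generators of $W$, say $f$, generates $W_\MM$. The
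graded module $W/f\Rees$ vanishes at $\MM$, so $W=f\Rees$. By
\eqref{Others}, $f$ has value $0$ at every height $1$ prime of $R[T]$.
Thus $f$ is a unit of $R[T]$, hence of $R$, and $v_i(W)=0$.
\end{proof}

\begin{remark}
The Cohen--Macaulay property served only to recognize
$\Ext^c_A(\Rees,A)$ as a reflexive canonical module. This module is
reflexive for every normal $\Rees$: locally it is
$\Hom(\Rees,A/(f_1,\dots,f_c))$ for a regular sequence $f_1,\dots,f_c$
in $J$, and so it is torsionfree and satisfies Serre's condition
$(S_2)$. The formula for its class therefore holds in that generality.
\end{remark}

\section{Applications}

Proposition \ref{Colon} gives the module itself, and we can read off
its components. We put $\pp^{(n)}=R$ for $n\le0$.

\begin{corollary}
In the situation of Theorem \ref{Main},
$$
\omega_\Rees\cong\bigoplus_{k\ge1}
\Bigl(\,\bigcap_{i=1}^t\pp_i^{(kd_i+1-\htt\pp_i)}\Bigr)T^k .
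$$
\end{corollary}

\begin{proof}
By \eqref{Others} and Lemma \ref{Order}, the graded module
$\Rees_+:\JJ$ consists of the $f\in TR[T]$ with
$v_i(f)\ge1-\htt\pp_i$ for all $i$. For $a\in R$ we have
$v_i(aT^k)=v_{\pp_i}(a)-kd_i$ by \eqref{ValT}.
\end{proof}

The hypothesis on the valuations entered the proof of Theorem
\ref{Main} only through Lemma \ref{Order}(b). Without it, the same
proof yields the following statement.

\begin{corollary}\label{General}
Let $I$ be any ideal of height at least $2$ in a regular domain such
that $\Rees$ is normal and Cohen--Macaulay, and put $j_i=v_i(\JJ)$.
Then
$$
[\omega_\Rees]=\sum_{i=1}^t(d_i-j_i)[P_i],
$$
and $\Rees$ is Gorenstein if and only if $d_i=j_i$ for all $i$.
\end{corollary}

The numbers $j_i$ occur in Lipman's definition of adjoint ideals
\cite{Li}. To see this, choose $a\in I$ with $v_i(a)=d_i$. Then
$\Rees\subset R[I/a][aT]\subset\Rees_{P_i}$, so $\Rees_{P_i}$ is a
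localization of a polynomial ring in one variable over $R[I/a]$. By
faithful flatness, the valuation ring $D_i=\Rees_{P_i}\cap F$ is a
localization of $R[I/a]$. Hence
$j_i=v_i(\Fitt_0(\Omega_{D_i/R}))$. If $v_i|F$ is a monomial valuation
in regular parameters $x_1,\dots,x_h$ with value group $\mathbb Z$,
this number is $v_i(x_1\cdots x_h)-1$, by H\"ubl and Swanson
\cite[Lemma 3.4]{HuS}. This agrees with \cite[Remark 2.6(c)]{BR}.

\begin{example}
Let $I$ be the integral closure of $(X^2,Y^3,Z^5)$ in the polynomial
ring $K[X,Y,Z]$ over a field. According to \cite[Example 2.5]{BR}, its
Rees algebra is a normal monomial algebra, hence Cohen--Macaulay, and
$t=1$. The valuation $v_1$ is monomial, with values $15,10,6$ on
$X,Y,Z$. Thus $d_1=30$ and $j_1=15+10+6-1=30$. Corollary \ref{General}
shows again that $\Rees$ is Gorenstein, although Theorem \ref{Main}
does not apply to this ideal.
\end{example}

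\begin{thebibliography}{99}

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings},
revised edition, Cambridge University Press, 1998.

\bibitem{BR} W. Bruns and G. Restuccia, \emph{Canonical modules of
Rees algebras}, arXiv:math/0208217. (Numbers refer to the 2002
preprint.)

\bibitem{Ei} D. Eisenbud, \emph{Commutative algebra with a view toward
algebraic geometry}, Graduate Texts in Math. 150, Springer, 1995.

\bibitem{Ha} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts
in Math. 52, Springer, 1977.

\bibitem{HV} J. Herzog and W. V. Vasconcelos, \emph{On the divisor
class group of Rees algebras}, J. Algebra \textbf{93} (1985),
182--188.

\bibitem{HuS} R. H\"ubl and I. Swanson, \emph{Adjoints of ideals},
arXiv:math/0701071.

\bibitem{HS} E. Hyry and K. E. Smith, \emph{On a non-vanishing
conjecture of Kawamata and the core of an ideal}, arXiv:math/0301189.

\bibitem{Ku} K. Kurano, \emph{The divisor class groups and the graded
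canonical modules of multi-section rings}, arXiv:1206.3712.

\bibitem{Li} J. Lipman, \emph{Adjoints of ideals in regular local
rings}, with an appendix by S. D. Cutkosky, Math. Res. Lett.
\textbf{1} (1994), 739--755.

\bibitem{LS} J. Lipman and A. Sathaye, \emph{Jacobian ideals and a
theorem of Brian\c{c}on--Skoda}, Michigan Math. J. \textbf{28} (1981),
199--222.

\end{thebibliography}

\end{document}
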